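\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\f}{\mathbf{f}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hW}{\widehat{W}}

\title{Recurrence formulas of optimal degree for constellations\\ with prescribed face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louf found a quadratic recurrence for bipartite maps of any genus with prescribed face degrees, and left open the case of $m$-constellations with $m\geq 3$. We give a recurrence for every $m$. It has degree $m$, and it is Louf's formula when $m=2$. We prove that the generating function satisfies no differential-difference equation of smaller degree.

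If the number of vertices of each color is also recorded, a single quadratic recurrence suffices for all $m$. The same method gives quadratic recurrences for $m$-hypermaps with prescribed face degrees and for monotone Hurwitz numbers with an arbitrary ramification profile.
\end{abstract}

{\footnotesize\noindent\textbf{Keywords:} maps, constellations, Hurwitz numbers, Wronskians}

\section{Introduction}

An $m$-constellation is a map on an oriented surface that encodes a transitive factorization of a permutation into $m$ factors. The cycles of the factors are the vertices, and the cycles of the product are the faces. For $m=2$ one gets bipartite maps.

Planar constellations with prescribed face degrees were counted by Bousquet-M\'elou and Schaeffer \cite{BMS}. In each fixed genus, their generating functions are governed by topological recursion \cite{BCCG}. When the genus is allowed to grow, the most efficient known formulas come from integrable hierarchies. After Okounkov's work on Hurwitz numbers \cite{Ok}, such recurrences were found for triangulations \cite{GJ}, general maps \cite{CC}, bipartite maps \cite{KZ} and non-oriented maps \cite{BCD}.

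Louf \cite{Louf} used the 2-Toda hierarchy to obtain a recurrence for bipartite maps that controls all face degrees at once. This formula is an ingredient in the study of local limits in high genus \cite{BL}. More recently, Bonzom \cite{Bon} obtained a system of ordinary differential equations for bipartite maps with bounded face degrees. For $m$-constellations with $m\geq3$, and for monotone Hurwitz numbers, the recurrences of \cite{Louf} do not control the degrees. The obstacle is that the Toda equation marks a face of minimal degree, and this face can be contracted away cleanly only when $m=2$. To our knowledge these two cases have remained open.

\textbf{Contributions of this article:}
We extend the main theorem of \cite{Louf} to $m$-constellations for all $m$ (Theorem~\ref{thm:main}). The recurrence has degree $m$, and this degree is optimal among differential-difference equations (Theorem~\ref{thm:opt}). In particular, a quadratic equation of Louf's kind exists only for $m=2$. A quadratic recurrence does exist for every $m$ once the vertices are counted by color (Theorem~\ref{thm:color}). We also treat $m$-hypermaps and monotone Hurwitz numbers (Theorems~\ref{thm:hyper} and~\ref{thm:mono}).

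We never mark a face. Instead, we write the generating function as a Wronskian with respect to the size variable, so that the face weights are only parameters. The tools are classical. Determinantal formulas for hypergeometric tau functions appear in \cite{OS}, and the Desnanot--Jacobi identity was applied to tricolored triangulations in \cite{DEG}. The operator calculation of Section~\ref{sec:main} is the usual Darboux chain of the constrained KP hierarchy \cite{ANP}. Constrained KP equations and lattices of Volterra type have been found for related series in \cite{CLPS,DLYZ,Tak}.

\textbf{Structure of the paper:}
Section~\ref{sec:def} contains the definitions and the three main theorems. Section~\ref{sec:wr} establishes the Wronskian formula and two identities that follow from it. The main theorems are proved in Section~\ref{sec:proofs}. Hypermaps are treated in Section~\ref{sec:add}, and monotone Hurwitz numbers in Section~\ref{sec:mono}.

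\section{Definitions and main results}\label{sec:def}

Fix $m\geq2$. We work with permutations, and refer to \cite{LZ} for the translation to embedded graphs.

\begin{defn}
A labeled $m$-constellation of size $n\geq1$ is a tuple $(\sigma_1,\dots,\sigma_m)$ in $\mathfrak S_n$ that generates a transitive group. Its vertices of color $i$ are the cycles of $\sigma_i$, and its faces are the cycles of $\sigma_1\cdots\sigma_m$. It has face type $\f=(f_1,f_2,\dots)$ if this product has $f_i$ cycles of length $i$ for each $i$. Its genus $g$ and its number $v$ of vertices are related by
\begin{equation}\label{eq:euler}
v=(m-1)n+2-2g-\ell,\qquad\text{where } n=\sum_i if_i,\quad \ell=\sum_i f_i .
\end{equation}
A rooted constellation is a labeled one up to conjugation by the permutations fixing $1$. Each such class has $(n-1)!$ elements.
\end{defn}

The letters $n,\ell,v$ are always attached to $(g,\f)$ by \eqref{eq:euler}. We write $\e_i$ for the $i$-th unit vector, and $\f'<\f$ if $\f'\neq\f$ and $f_i'\leq f_i$ for all $i$.

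Let $C_g(\f)$ be the number of rooted $m$-constellations of genus $g$ and face type $\f$. With $\p^{\f}=\prod_i p_i^{f_i}$, put
\[
C(s)=\sum_{g,\f}C_g(\f)\,z^n\p^{\f}s^v\in\mathbb Q[s,\p][[z]].
\]
We use the operators
\[
D=z\frac{\partial}{\partial z},\qquad \nabla F(s)=F(s+1)-F(s),\qquad \Delta F(s)=F(s+1)-2F(s)+F(s-1).
\]

\begin{thm}\label{thm:main}
Put $x=s+\nabla C$ and $A_0=1$. For $0\leq j<m$, define $A_{j+1}\in\mathbb Q[s,\p][[z]]$ by $A_{j+1}(0)=0$ and
\begin{equation}\label{eq:A}
\nabla A_{j+1}=DA_j+A_j(s+1)+x\,\nabla A_j+\sum_{i=0}^{j-1}\binom{m-1-i}{j-i}A_i(s+1)\,D^{j-i}x .
\end{equation}
Then
\begin{equation}\label{eq:main}
DA_m=A_m\,\Delta C .
\end{equation}
For $v\geq1$, the coefficient of $z^n\p^{\f}s^{v+m-2}$ in \eqref{eq:main} expresses
\begin{equation}\label{eq:lead}
(2g+\ell-1)\,v\prod_{i=0}^{m-2}\frac{n+v+i}{v+i}\;\cdot\,C_g(\f)
\end{equation}
as a polynomial of degree at most $m$ in the numbers $C_{g'}(\f)$ with $g'<g$ and $C_{g'}(\f')$ with $\f'<\f$. This recurrence determines all the $C_g(\f)$ from the planar one-face values $C_0(\e_n)=\frac1{(m-1)n+1}\binom{mn}{n}$.
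\end{thm}

One has $A_1=s$ and $A_2=s^2+C+(m-1)DC$. For $m=2$, equation \eqref{eq:main} is therefore
\[
D(D+1)C=\big(s^2+(D+1)C\big)\,\Delta C,
\]
which is the generating function form of \cite[Theorem 1]{Louf}. For $m=3$, one gets $A_3=s^3+(D+1)Y$, where $Y(0)=0$ and
\[
\nabla Y=D\big(C(s)+C(s+1)\big)+C(s+1)+(3s+1)\nabla C+(\nabla C)^2 .
\]
For instance, with $m=3$, $g=0$ and $\f=2\e_1$, the recurrence reads $\frac{42}{5}C_0(\f)=36-\frac{54}5$, so $C_0(\f)=3$.

\begin{rem}
Each equation in \eqref{eq:A} and \eqref{eq:main} is quadratic in the series $C,A_2,\dots,A_m$. To compute $C_g(\f)$ one only needs their coefficients at the face types $\f'\leq\f$, which are polynomials in $s$ of degree $O(mn)$. The number of arithmetic operations is thus polynomial in $m$, $n$ and $\prod_i(f_i+1)$.
\end{rem}

The degree in Theorem~\ref{thm:main} cannot be lowered.

\begin{thm}\label{thm:opt}
The smallest total degree of a nonzero polynomial relation, with coefficients in $\CC[z,\p]$, between the series $D^iC(N)$ $(i\geq0$, $N=1,2,\dots)$ is exactly $m$.

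In particular, the series $D^iC(s+j)$ $(i\geq0$, $j\in\mathbb Z)$ satisfy no nonzero polynomial relation of degree less than $m$ with coefficients in $\CC[s,z,\p]$.
\end{thm}

\begin{rem}
On coefficients, $D$ multiplies by the size, and a shift of $s$ produces binomial coefficients in the number of vertices. Theorem~\ref{thm:opt} covers all recurrences built from finitely many such operations, as Louf's formula is. It does not address recurrences whose coefficients are arbitrary functions of the sizes and genera.
\end{rem}

A quadratic formula is recovered by separating the colors. For $\vv\in\mathbb Z_{\geq0}^m$, let $K(\f,\vv)$ be the number of rooted $m$-constellations of face type $\f$ with $v_i$ vertices of color $i$. For two colors $a\neq b$, put
\begin{align*}
K^a(\f,\vv)&=\sum_{i\geq1}\binom{v_a+i}{i}K(\f,\vv+i\e_a),\\
K^{ab}(\f,\vv)&=\sum_{i,j\geq1}\binom{v_a+i}{i}\binom{v_b+j}{j}K(\f,\vv+i\e_a+j\e_b).
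\end{align*}
These count constellations with a nonempty set of marked vertices in each indicated color, and $\vv$ records the unmarked vertices. We set them to $0$ if $\f=\mathbf 0$ or if $\vv$ has a negative entry.

\begin{thm}\label{thm:color}
For all $m\geq 2$ and $a\neq b$,
\begin{multline}\label{eq:color}
n\,(K^a-K^b)(\f,\vv)=K^{ab}(\f,\vv-\e_b)-K^{ab}(\f,\vv-\e_a)\\
+\sum_{\substack{\f'+\f''=\f\\ \vv'+\vv''=\vv}}(K^a-K^b)(\f',\vv')\,K^{ab}(\f'',\vv'').
\end{multline}
These formulas determine all the $K(\f,\vv)$ from the trivial case $v_2=\dots=v_m=n$. In that case $K(\f,\vv)=1$ if $v_1=1$ and $\f=\e_n$, and $K(\f,\vv)=0$ otherwise.
\end{thm}

\section{Constellations and Wronskians}\label{sec:wr}

\subsection{Generating functions as Wronskians}

Let $s_\lambda$ and $h_k$ be the Schur and complete symmetric functions, written in the power sums $\p$, with $h_k=0$ for $k<0$. For a function $G$ on $\mathbb Z$, define
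\[
\tau[G]=\sum_\lambda z^{|\lambda|}\frac{\dim\lambda}{|\lambda|!}\,s_\lambda\prod_{\square\in\lambda}G(c(\square)),
\]
where $c(\square)$ is the content of a box. We name $G$ by its expression in the variable $c$.

We use the following classical fact (see \cite{GJ,GPH}). Let $J_k=\sum_{i<k}(i\,k)$ be the Jucys--Murphy elements, and write $\prod_{k=1}^nG(J_k)=\sum_{\phi\in\mathfrak S_n}a_\phi\,\phi$. Then $[z^n]\tau[G]=\frac1{n!}\sum_\phi a_\phi\,\p^{\f(\phi)}$, where $\f(\phi)$ is the cycle type of $\phi$. The product $\prod_k(u+J_k)$ is the sum of all permutations with a weight $u$ per cycle. Taking the logarithm selects transitive tuples, so
\begin{equation}\label{eq:K}
K(u_1,\dots,u_m):=\sum_{\f,\vv}K(\f,\vv)\,z^n\p^{\f}\prod_iu_i^{v_i}=D\log\tau\Big[\prod_{i=1}^m(u_i+c)\Big].
\end{equation}
In particular $C(s)=D\log\tau[(s+c)^m]$ and $C(0)=0$.

We write $W(\xi_0,\dots,\xi_{N-1})=\det(D^a\xi_b)_{0\leq a,b<N}$ for the Wronskian. The empty Wronskian is $1$. Given a sequence $w(1),w(2),\dots$ of nonzero scalars, put
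\[
\rho(l)=w(1)\cdots w(l),\qquad \varphi_b=\sum_{l\geq b}\rho(l)\,h_{l-b}\,z^l,\qquad \tau_N[w]=\tau[(N+c)\,w(N+c)].
\]
For an integer $N\geq0$, the factor $N+c$ kills the partitions with more than $N$ rows. Hence $\tau_N[w]$ only involves the values of $w$ at positive integers.

\begin{lem}\label{lem:wr}
For every integer $N\geq0$,
\[
W(\varphi_0,\dots,\varphi_{N-1})=z^{\binom N2}\,\tau_N[w]\prod_{k=0}^{N-1}k!\,\rho(k).
\]
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, the Wronskian equals
\[
\sum_{l_1>\dots>l_N\geq0}\ \prod_{i<j}(l_i-l_j)\ \det(h_{l_i-N+j})_{1\leq i,j\leq N}\ \prod_i\rho(l_i)z^{l_i}.
\]
Write $l_i=\lambda_i+N-i$. The determinant is $s_\lambda$ by the Jacobi--Trudi formula. By Weyl's dimension formula and the hook-content formula \cite[I.3]{Mac},
\[
\prod_{i<j}(l_i-l_j)=\frac{\dim\lambda}{|\lambda|!}\prod_{\square\in\lambda}(N+c(\square))\prod_{k=0}^{N-1}k!\,.
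\]
Finally, $\rho(l_i)/\rho(N-i)$ is the product of $w(N+c(\square))$ over the $i$-th row of $\lambda$.
\end{proof}

\subsection{The master equations}

We need two standard identities. If $\psi$ is invertible and $T=D-(D\psi)/\psi$, then
\begin{equation}\label{eq:red}
W(\psi,\xi_1,\dots,\xi_k)=\psi\,W(T\xi_1,\dots,T\xi_k).
\end{equation}
To see this, replace the row $D^a$ by $D^{a-1}T$ for each $a\geq1$. Next, for a list $\Phi$ of series, the Desnanot--Jacobi identity gives
\[
W\big(W(\Phi,\xi),W(\Phi,\eta)\big)=W(\Phi)\,W(\Phi,\xi,\eta).
\]

Consider Laurent series in $z$ with distinct valuations. Their Wronskian is nonzero, and its valuation is the sum of theirs. Let $\hW$ be the Wronskian divided by its lowest term. It does not change if the series are permuted, rescaled, or all multiplied by the same power of $z$. If $\xi$ and $\eta$ have valuations $\alpha$ and $\beta$, the Desnanot--Jacobi identity becomes
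\begin{equation}\label{eq:jac}
\beta-\alpha+D\log\frac{\hW(\Phi,\eta)}{\hW(\Phi,\xi)}=(\beta-\alpha)\,\frac{\hW(\Phi)\,\hW(\Phi,\xi,\eta)}{\hW(\Phi,\xi)\,\hW(\Phi,\eta)} .
\end{equation}
The constant on the right is found by setting $z=0$.

\begin{prop}\label{prop:master}
Let $F$ be any function on $\mathbb Z$, and let $F^+(c)=F(c+1)$. Then
\begin{equation}\label{eq:M1}
u+D\log\frac{\tau[(u+c)F^+]}{\tau[(u+c)F]}=u\,\frac{\tau[(u+1+c)F^+]\;\tau[(u-1+c)F]}{\tau[(u+c)F^+]\;\tau[(u+c)F]} .
\end{equation}
Moreover, the series $\tau_{ij}=\tau[(u_1+i+c)(u_2+j+c)F]$ satisfy
\begin{equation}\label{eq:M2}
u_2-u_1+D\log\frac{\tau_{10}}{\tau_{01}}=(u_2-u_1)\,\frac{\tau_{00}\,\tau_{11}}{\tau_{10}\,\tau_{01}} .
\end{equation}
\end{prop}

\begin{proof}
The coefficients of both identities are polynomials in $u,u_1,u_2$ and the values of $F$. So we may assume that $F$ does not vanish, that $u$ is a positive integer, and that $0\leq u_1<u_2$ are integers.

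Put $w^+(k)=w(k+1)$. The series $\varphi_{b+1}$ attached to $w$ is $w(1)z$ times the series $\varphi_b$ attached to $w^+$. Lemma~\ref{lem:wr} therefore gives
\[
\hW(\varphi_0,\dots,\varphi_{N-1})=\tau_N[w],\qquad \hW(\varphi_1,\dots,\varphi_N)=\tau_N[w^+].
\]
For \eqref{eq:M1}, take $N=u$ and $w(k)=F(k-N)$. Apply \eqref{eq:jac} with $\Phi=(\varphi_1,\dots,\varphi_{N-1})$, $\xi=\varphi_0$ and $\eta=\varphi_N$.

For \eqref{eq:M2}, take $N=u_1$, $\gamma=u_2-u_1$ and $w(k)=(k+\gamma-1)F(k-N-1)$. With $\Phi=(\varphi_1,\dots,\varphi_N)$, we have $\hW(\Phi)=\tau_{00}$ and $\hW(\Phi,\varphi_0)=\tau_{10}$. Raising $u_2$ by one multiplies $\rho(l)$ by $(l+\gamma)/\gamma$, so it replaces $\varphi_b$ by $(D+\gamma)\varphi_b/\gamma$. By \eqref{eq:red} with $\psi=z^{-\gamma}$, we get $\hW(\Phi,z^{-\gamma})=\tau_{01}$ and $\hW(\Phi,z^{-\gamma},\varphi_0)=\tau_{11}$. Now apply \eqref{eq:jac} with $\xi=z^{-\gamma}$ and $\eta=\varphi_0$.
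\end{proof}

\section{Proof of the main formulas}\label{sec:proofs}

\subsection{Counting vertices by color}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Use \eqref{eq:M2} with the parameters $u_a,u_b$ and with $F=\prod_{i\neq a,b}(u_i+c)$. Apply $D$, and eliminate the quotient of tau functions by using \eqref{eq:M2} again. By \eqref{eq:K}, the result is
\[
D(\nabla_a-\nabla_b)K=\big(u_b-u_a+(\nabla_a-\nabla_b)K\big)\,\nabla_a\nabla_bK ,
\]
where $\nabla_a$ is the forward difference in $u_a$. The coefficients of $\nabla_aK$ and $\nabla_a\nabla_bK$ are the numbers $K^a(\f,\vv)$ and $K^{ab}(\f,\vv)$. This proves \eqref{eq:color}.

Collecting the terms of type $\f$ with the fewest vertices, \eqref{eq:color} expresses
\begin{equation}\label{eq:colorlead}
(v_a+1)(n-v_b)\,K(\f,\vv+\e_a)-(v_b+1)(n-v_a)\,K(\f,\vv+\e_b)
\end{equation}
through constellations that have smaller size, or have type $\f$ and more than $1+\sum_iv_i$ vertices.

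We compute $K(\f,\ww)$ by induction, first on $n$, then downwards on $\sum_iw_i$, then on $w_1$. It vanishes if $w_1=0$ or if some $w_b>n$. If $w_2=\dots=w_m=n$, then $\sigma_2,\dots,\sigma_m$ are trivial and $\sigma_1$ must be an $n$-cycle, which gives the stated values. Otherwise choose $b\geq2$ with $w_b<n$, and take $a=1$ and $\vv=\ww-\e_1$. In \eqref{eq:colorlead}, the coefficient of $K(\f,\ww)$ is $w_1(n-w_b)\neq0$, and the other term has fewer vertices of color $1$.
\end{proof}

\subsection{Counting by genus}\label{sec:main}

Take $w(k)=k^{m-1}$, so that $\tau_N[w]=\tau[(N+c)^m]$. Then
\begin{equation}\label{eq:L}
\varphi_0=\sum_{l\geq0}l!^{\,m-1}h_l\,z^l,\qquad \varphi_{b+1}=L\varphi_b,\qquad\text{where } L=z(D+1)^{m-1}.
\end{equation}
Write $W_N=W(\varphi_0,\dots,\varphi_{N-1})$. By Lemma~\ref{lem:wr},
\begin{equation}\label{eq:CW}
C(N)=D\log W_N-\binom N2,\qquad x(N)=D\log\frac{W_{N+1}}{W_N}.
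\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The equation.} We work with differential operators in $D$ over $\mathbb Q(\p)((z))$. Put $R_0=0$, and $zR_N=W_{N+1}W_{N-1}/W_N^2$ for $N\geq1$. By \eqref{eq:CW},
\begin{equation}\label{eq:DR}
DR_N=R_N\big(x(N)-x(N-1)-1\big)=R_N\,\Delta C(N)\qquad(N\geq1).
\end{equation}
It suffices to prove that $R_N=A_m(N)$. Indeed, the coefficients of \eqref{eq:main} are polynomials in $s$.

Let $\Psi_N$ be the operator $\xi\mapsto W(\varphi_0,\dots,\varphi_{N-1},\xi)/W_N$. Since $W_N\neq0$, it is the only monic operator of order $N$ that kills $\varphi_0,\dots,\varphi_{N-1}$. The operator $T_N=D-x(N)$ kills $\Psi_N\varphi_N=W_{N+1}/W_N$. Hence $\Psi_{N+1}=T_N\Psi_N$.

Divide $\Psi_NL$ on the right by $\Psi_N$. The quotient is $zB_N$, with $B_N$ monic of order $m-1$. For $N\geq1$, the remainder has order less than $N$ and kills $\varphi_0,\dots,\varphi_{N-2}$, by \eqref{eq:L}. So it is a multiple of $\Psi_{N-1}$, and evaluating at $\varphi_{N-1}$ gives the factor:
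\begin{equation}\label{eq:div}
\Psi_NL=zB_N\Psi_N+zR_N\Psi_{N-1}.
\end{equation}
For $N=0$ the last term is absent, and $B_0=(D+1)^{m-1}$.

Multiply \eqref{eq:div} on the left by $T_N$. We have $T_N\circ z=z(T_N+1)$, and $T_N\circ zR_N=zR_NT_{N-1}$ by \eqref{eq:DR}. Thus
\[
\Psi_{N+1}L=z\big((T_N+1)B_N+R_N\big)\Psi_N .
\]
On the other hand, \eqref{eq:div} at rank $N+1$ gives $\Psi_{N+1}L=z(B_{N+1}T_N+R_{N+1})\Psi_N$. With $\delta=D+1$, we obtain
\begin{equation}\label{eq:lax}
\big(\delta-x(N)\big)B_N-B_{N+1}\big(\delta-1-x(N)\big)=R_{N+1}-R_N .
\end{equation}

Write $B_N=\sum_{j=0}^{m-1}b_j(N)\,\delta^{m-1-j}$ and $b_m(N)=R_N$. Then $b_0=1$, and $b_j(0)=0$ for $j\geq1$. We have $\delta^k\circ x=\sum_i\binom ki(D^ix)\,\delta^{k-i}$. So for $0\leq j<m$, the coefficient of $\delta^{m-1-j}$ in \eqref{eq:lax} gives
\[
\nabla b_{j+1}=Db_j-x\,b_j+b_j(N+1)+\sum_{i=0}^{j}\binom{m-1-i}{j-i}b_i(N+1)\,D^{j-i}x .
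\]
This is \eqref{eq:A} at $s=N$. Hence $b_j(N)=A_j(N)$ for all $j$, and \eqref{eq:main} follows.

\emph{The recurrence.} By induction, $A_j$ has degree at most $j-1$ in $C$ for $j\geq1$, and its term of degree $0$ is $s^j$. So $DA_m-A_m\Delta C$ has degree at most $m$ in $C$. In its coefficient of $z^n\p^{\f}$, the nonlinear terms only involve types $\f'<\f$.

It remains to compute the linear part on a monomial $z^ns^v$. Let $z^na_j(s)$ be the contribution of this monomial to the linear part of $A_j$. Then $a_1=0$, and for $j\geq1$,
\[
\nabla a_{j+1}=na_j+\nabla(sa_j)+\Big(\nabla s^j+\sum_{i=0}^{j-1}\binom{m-1-i}{j-i}n^{j-i}(s+1)^i\Big)\nabla s^v .
\]
It follows that $\deg a_j\leq v+j-2$, and that $\alpha_j=[s^{v+j-2}]a_j$ satisfies
\[
(v+j-1)\,\alpha_{j+1}=(n+v+j-1)\,\alpha_j+v\big(j+(m-j)n\big).
\]
Put $\beta_j=n\alpha_j-v(v-1)+nv(m-j)$. The last relation becomes
\[
(v+j-1)\,\beta_{j+1}=(n+v+j-1)\,\beta_j,\qquad \beta_1=v\big((m-1)n+1-v\big).
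\]
The linear part of $DA_m-A_m\Delta C$ sends $z^ns^v$ to $z^n(na_m-s^m\Delta s^v)$. This has degree at most $v+m-2$ in $s$, and the coefficient of $s^{v+m-2}$ is $\beta_m$. Thus, among constellations of type $\f$, only those with at least $v$ vertices contribute to the coefficient of $s^{v+m-2}$. Since $(m-1)n+1-v=2g+\ell-1$, the number $\beta_m$ is the factor in \eqref{eq:lead}. It vanishes only for $g=0$ and $\ell=1$, where the count is known \cite{BMS}.
\end{proof}

\subsection{Optimality of the degree}

By \eqref{eq:L} and \eqref{eq:CW}, every $C(N)$ is obtained from the single series $\varphi_0$, whose coefficients are free. We study this construction with $L$ replaced by an arbitrary operator, which makes an induction possible.

In this subsection, functions belong to $\CC[[y]]$ and Wronskians are taken with respect to $\partial=d/dy$. A differential operator is \emph{regular} if its leading coefficient is invertible. A regular operator of order $r$ is surjective. The elements $\psi$ of its kernel are parametrized by $\psi(0),\dots,\psi^{(r-1)}(0)$.

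\begin{lem}\label{lem:kernel}
Let $L$ be regular of order $r\geq1$, and let $Q\in\CC[X_0,X_1,\dots]$ have degree at most $r-1$. Assume that $Q$ vanishes at $X_i=(\partial^{i+1}\log\psi)(0)$ for every $\psi\in\ker L$ with $\psi(0)=1$. Then $Q=0$.
\end{lem}

\begin{proof}
Fix $t_1,\dots,t_{r-1}\in\CC$ and let $\pi(y)=\prod_j(1-t_jy)$. Let $\psi_\varepsilon\in\ker L$ satisfy $\psi_\varepsilon^{(k)}(0)=\varepsilon^{-k}\pi^{(k)}(0)$ for $k<r$. For $k\geq r$, the value $\psi_\varepsilon^{(k)}(0)$ is a fixed linear combination of these, so it is $O(\varepsilon^{1-r})$. Hence $\psi_\varepsilon(\varepsilon y)\to\pi(y)$ coefficientwise as $\varepsilon\to0$, and
\[
\varepsilon^{i+1}(\partial^{i+1}\log\psi_\varepsilon)(0)\longrightarrow-i!\sum_jt_j^{i+1}.
\]
Give $X_i$ the weight $i+1$. If $Q\neq0$, its part of highest weight vanishes at these limits for all $t$. This is a nontrivial linear relation between products of at most $r-1$ power sums in $r-1$ variables.

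Such products are linearly independent. Indeed, the product indexed by a partition $\mu$ is a positive multiple of the monomial symmetric polynomial $m_\mu$, plus monomial symmetric polynomials with fewer parts.
\end{proof}

For a regular operator $L$ of order $r\geq1$, put $W^L_k(\varphi)=W(\varphi,L\varphi,\dots,L^{k-1}\varphi)$. We say that $\varphi$ is \emph{$N$-generic} if $W^L_k(\varphi)$ is invertible for all $k\leq N$. In that case, put
\[
x^L_k(\varphi)=\partial\log\frac{W^L_{k+1}(\varphi)}{W^L_k(\varphi)}\qquad(0\leq k<N).
\]
The value $W^L_{k+1}(\varphi)(0)$ is a polynomial in the Taylor coefficients of $\varphi$. It is affine in $\varphi^{(k(r+1))}(0)$, and the slope is a nonzero multiple of $W^L_k(\varphi)(0)$. By induction these polynomials are nonzero. So being $N$-generic is a nonempty Zariski open condition.

\begin{prop}\label{prop:free}
Let $L$ be regular of order $r\geq1$. Let $P$ be a complex polynomial of degree at most $r$ in variables $X_{k,i}$ $(0\leq k<N$, $i\geq0)$. If $P$ vanishes at $X_{k,i}=(\partial^ix_k^L(\varphi))(0)$ for every $N$-generic $\varphi$, then $P=0$.
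\end{prop}

\begin{proof}
We use induction on $N$, for all $L$ at once. The case $N=0$ is trivial.

Let $N\geq1$. Take $\psi\in\ker L$ with $\psi(0)=1$, and put $T=\partial-\psi'/\psi$. Right division gives $L=BT$ for some operator $B$. Then $\tilde L=TB$ is regular of order $r$, and $TL=\tilde LT$.

Let $\tilde\varphi$ be $(N-1)$-generic for $\tilde L$, and choose $\eta$ with $TL\eta=\tilde\varphi$. For $1\leq k\leq N$, identity \eqref{eq:red} gives
\[
\varepsilon^{1-k}\,W^L_k(\psi+\varepsilon\eta)=W(\psi+\varepsilon\eta,L\eta,\dots,L^{k-1}\eta)\ \longrightarrow\ \psi\,W^{\tilde L}_{k-1}(\tilde\varphi)\qquad(\varepsilon\to0).
\]
So $\psi+\varepsilon\eta$ is $N$-generic for small $\varepsilon\neq0$. Coefficientwise,
\[
x_0^L(\psi+\varepsilon\eta)\to\partial\log\psi,\qquad x_k^L(\psi+\varepsilon\eta)\to x^{\tilde L}_{k-1}(\tilde\varphi)\quad(1\leq k<N).
\]
Substitute $X_{0,i}=(\partial^{i+1}\log\psi)(0)$ in $P$. The resulting polynomial satisfies the hypothesis for $\tilde L$ and $N-1$. It is therefore zero.

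Write $P=\sum_MQ_M\cdot M$, where $M$ runs over the monomials in the $X_{k,i}$ with $k\geq1$, and $Q_M$ is a polynomial in the $X_{0,i}$. We have shown that every $Q_M$ vanishes at the points of Lemma~\ref{lem:kernel}. If $M\neq1$, then $\deg Q_M\leq r-1$, so $Q_M=0$.

Thus $P$ only involves the $X_{0,i}$. It vanishes at $(\partial^{i+1}\log\varphi)(0)$ for all $N$-generic $\varphi$, and hence, by density, for all $\varphi$ with $\varphi(0)=1$. These values are arbitrary, so $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Suppose that the $D^iC(j)$ with $1\leq j\leq N$ satisfy a nonzero relation of degree less than $m$, with coefficients in $\CC[z,p_1,\dots,p_k]$. Choose complex values of $p_1,\dots,p_k$, and a point $z_0\neq0$, at which the coefficients do not all vanish.

Each $h_l$ is $p_l/l$ plus a polynomial in $p_1,\dots,p_{l-1}$. By choosing $p_{k+1},p_{k+2},\dots$, we can therefore make $\varphi_0$ equal to any polynomial in $z$ whose first $k+1$ coefficients are the ones already fixed. Such a polynomial can have any prescribed finite Taylor expansion at $z_0$. For such a choice the $C(j)$ are rational functions of $z$, by \eqref{eq:CW}. The relation can be evaluated at $z_0$ whenever $W_1,\dots,W_N$ do not vanish there.

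Put $z=z_0e^y$. Then $D=\partial$, and $L=z_0e^y(\partial+1)^{m-1}$ is regular of order $m-1$. By \eqref{eq:CW},
\[
C(j)=x_0^L(\varphi_0)+\dots+x^L_{j-1}(\varphi_0)-\binom j2 .
\]
This is an invertible affine change of variables. We obtain a nonzero polynomial of degree at most $m-1$ that contradicts Proposition~\ref{prop:free}.

Conversely, by \eqref{eq:A}, $A_m(1)$ is a polynomial of degree at most $m-1$ in the $D^iC(1)$, with constant term $1$. So $DA_m(1)=A_m(1)\big(C(2)-2C(1)\big)$ is a nontrivial relation of degree at most $m$.

The last assertion of the theorem follows by setting $s$ equal to a large integer.
\end{proof}

\section{Additional results}\label{sec:add}

An \emph{$m$-hypermap} is a map whose faces are black or white, with both colors along each edge. Black faces have degree $m$, and white faces have degrees divisible by $m$. It is rooted by distinguishing an edge. Unlike constellations, these objects satisfy a quadratic recurrence for every $m$ without any refinement.

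Let $E_g(\f)$ be the number of rooted $m$-hypermaps of genus $g$ with $f_i$ white faces of degree $mi$. Their number of vertices is again given by \eqref{eq:euler}. Define constants $\theta_k$ by
\[
\Theta(t)=\frac{(1-e^{-t})(1-e^{-(m-1)t})}{1-e^{-mt}}=\sum_{k\geq0}\theta_k\frac{t^{2k+1}}{(2k+1)!}.
\]

\begin{thm}\label{thm:hyper}
For $v\geq1$,
\begin{multline*}
\sum_{k=0}^g\left[\frac{mn\,\theta_k}{2}\binom{v+2k}{2k+1}-\binom{v+2k}{2k+2}\right]E_{g-k}(\f)\\
=\sum_{\substack{\f_1+\f_2=\f\\ g_1+g_2+k_1+k_2=g}}\theta_{k_1}\binom{v_1}{2k_1+1}\binom{v_2}{2k_2+2}E_{g_1}(\f_1)E_{g_2}(\f_2),
\end{multline*}
where $\f_1,\f_2\neq\mathbf 0$ and $v_i$ is attached to $(g_i,\f_i)$. The coefficient of $E_g(\f)$ is $v(2g+\ell-1)/2$. The formula therefore determines all these numbers from $E_0(\e_n)=C_0(\e_n)$.
\end{thm}

\begin{proof}
Put $E(s)=\sum E_g(\f)z^n\p^{\f}s^v$. Let $\Gamma(s)$ be the series $K\big(\frac sm,\frac{s+1}m,\dots,\frac{s+m-1}m\big)$ after the substitutions $z\to m^{m-1}z$ and $p_i\to p_i/m$. Fang's generalization of the quadrangulation relation \cite{Fang} states that
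\[
E(s)=m\sum_{j=0}^{m-1}\Gamma(s-j).
\]
Consequently
\begin{align*}
U:=\Theta(\partial_s)E&=m\big(\Gamma(s)-\Gamma(s-m+1)\big),\\
\Delta E&=m\big(\Gamma(s+1)+\Gamma(s-m)-\Gamma(s)-\Gamma(s-m+1)\big).
\end{align*}
Use \eqref{eq:M1} with $u=s/m$ and $F=\prod_{i=1}^{m-1}\big(\frac{s-i}m+c\big)$, and make the same substitutions. The left side is $(s+U)/m$, and the logarithmic derivative $D\log$ of the right side is $\Delta E/m$. Hence
\[
m\,DU=(s+U)\,\Delta E .
\]
Extract the coefficient of $z^n\p^{\f}s^{v-1}$, and note that $\theta_0=(m-1)/m$.
\end{proof}

For $m=2$ the objects are maps with faces of even degree, and this is a form of the known Volterra equation for even maps (see \cite{DLYZ}).

\section{Monotone Hurwitz numbers}\label{sec:mono}

\begin{defn}
Put $r=n+\ell+2g-2$. Consider the sequences of transpositions $(a_1\,b_1),\dots,(a_r\,b_r)$ of $\mathfrak S_n$, with $a_i<b_i$ and $b_1\leq\dots\leq b_r$, that generate a transitive group and whose product has cycle type $\f$. Let $M_g(\f)$ be their number divided by $(n-1)!$.
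\end{defn}

The recurrence of \cite[Section 6]{Louf} treats the case $\f=n\e_1$. The next one allows any $\f$.

\begin{thm}\label{thm:mono}
Put $d=2n+\ell+2g-2$. Then
\begin{multline*}
\sum_{k=0}^g\left[\binom{d+1}{2k+2}-n\binom{d}{2k+1}\right]M_{g-k}(\f)\\
=2\sum_{\substack{\f_1+\f_2=\f\\ g_1+g_2+k_1+k_2=g}}\binom{d_1+2k_1}{2k_1+1}\binom{d_2+2k_2+1}{2k_2+2}M_{g_1}(\f_1)M_{g_2}(\f_2),
\end{multline*}
where $\f_1,\f_2\neq\mathbf 0$ and $d_i$ is attached to $(g_i,\f_i)$. The coefficient of $M_g(\f)$ is $d(2g+\ell-1)/2$. The formula therefore determines all these numbers from the values $M_0(\e_n)=\frac1n\binom{2n-2}{n-1}$ given in \cite{GGN}.
\end{thm}

\begin{proof}
The expansion of $\prod_{k=1}^n(s-J_k)^{-1}$ lists the monotone sequences of length $r$ with weight $s^{-n-r}$. Taking the logarithm selects the transitive ones \cite{GGN,GPH}. So, with $\tau(s)=\tau[1/(s-c)]$,
\[
M(s):=\sum_{g,\f}M_g(\f)\,z^n\p^{\f}s^{-d}=D\log\tau(s).
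\]
Use \eqref{eq:M1} with $u=-s$ and $F=-1/\big((s-c)(s+1-c)\big)$. With $U=M(s+1)-M(s-1)$, it becomes
\[
s+U=s\,\frac{\tau(s)^2}{\tau(s+1)\,\tau(s-1)} .
\]
Applying $D$ gives $DU=-(s+U)\,\Delta M$. Now use $(s\pm1)^{-d}=\sum_{j\geq0}(\mp1)^j\binom{d+j-1}{j}s^{-d-j}$, and extract the coefficient of $z^n\p^{\f}s^{-d-1}$.
\end{proof}

\end{document}
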